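\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,titlesec}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{tate}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SEFT}{\mathcal{SEFT}}
\newcommand{\AFT}{\mathcal{AFT}}
\newcommand{\Fred}{\mathit{Fred}}
\newcommand{\KT}{K_{\mathrm{Tate}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bN}{\mathbf{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{sp}
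\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\head}[1]{\par\vspace{0.1in}\noindent{\bf #1}}

\title{\sf\bfseries SUPERSYMMETRIC FIELD THEORIES AND\\ AVERAGES OF PARTIAL ISOMETRIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheung proved that the classifying space of his category $\SEFT_n$ of
$(1|1)$-dimensional super Euclidean field theories represents $KO^n$ or $K^n$.
We give a short proof, valid for all $n\in\Z$ and for real and complex
coefficients. Kuiper's theorem replaces the category by a preordered space of
Fredholm partial isometries. Averaging maps the classifying space of the latter
to the Atiyah--Singer space of Fredholm operators, a partition of unity gives a
map back, and both composites are joined to the identity by straight lines.
We also deduce Cheung's theorem on annular field theories and Tate $K$-theory.
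Its statement needs a correction, which we supply.
\end{abstract}

\setcounter{section}{-1}
\titleformat{\section}[block]{\large\sffamily\filcenter\bfseries}{}{.5em}{}

\section{INTRODUCTION}

{\bf Background.}
Atiyah and Singer represented $KO^n$ and $K^n$ by spaces $\Fred_n$ of Clifford
linear Fredholm operators.~\cite{AS}
Segal saw that the way kernels jump in a family of Fredholm operators is recorded
by a category of finite dimensional vector spaces. In degrees $0$ and $1$, he
sketched a proof that its classifying space has the homotopy type of
$\Fred_n$.~\cite{Segal.K}
Stolz and Teichner later related $\Fred_n$ to supersymmetric field theories of
dimension $(1|1)$.~\cite{ST}
Cheung joined the two ideas. He made the field theories of degree $n$ into a
category $\SEFT_n$, retracted it onto a category $\cV_n$ of Clifford modules, and
extended Segal's theorem to $\cV_n$.~\cite{Cheung}

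The difficult step is $|\cV_n|\simeq\Fred_n$. Cheung's proof passes through four
auxiliary categories, several fiber bundle arguments and the Dold--Thom theory of
quasifibrations. Hohnhold, Stolz and Teichner treat a variant of $\cV_n$, whose
objects are topologized, by way of configuration spaces.~\cite{HST}
Ivanov gave complete proofs of Segal's statements over $\mathbb{C}$; in degree $1$
he uses five auxiliary categories.~\cite{Ivanov1}
In a different direction, Aretz and Stehouwer have recently built graded
$K$-theory from categories of modules by $\infty$-categorical group completion,
avoiding Fredholm operators.~\cite{ArSt}

\head{Goal and results.}
Our aim is a short, self-contained proof of the main theorem of \cite{Cheung}.

\begin{thmA}
For every $n\in\Z$ there is a homotopy equivalence $|\SEFT_n|\simeq\Fred_n$.
Hence $|\SEFT_n|\simeq KO_n$ for real coefficients, and $|\SEFT_n|\simeq K_n$ for
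complex coefficients.
\end{thmA}

We use one auxiliary category, a preordered space $\cP$. Its points are operators
$T\in\Fred_n$ with $T^3=T$, together with a framing of $\ker T$. A point of $|\cP|$
is a formal convex combination of a chain $T_0,\dots,T_p$, and we send it to the
actual convex combination $F=\sum t_jT_j$. In the other direction, cutting the
spectrum of a Fredholm operator near $0$ produces points of $\cP$, which we combine
by a partition of unity. The observation that makes the proof short is that
\emph{every spectral cut of $\sum t_jT_j$ is one of the $T_j$}. So a point of
$|\cP|$ and its image under the two maps lie in a common simplex. No
quasifibrations, Grassmannians or configuration spaces are needed, and all degrees
are treated at once.

Cheung deduces a second theorem from the first, and so do we.

\begin{thmB}
For every $n\in\Z$, the classifying space of the category $\AFT_n$ of annular field
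theories, with annuli acting by compact operators, is weakly homotopy equivalent to
$(\KT)_n$.
\end{thmB}

Here we depart from \cite{Cheung} in three ways. First, the definition there asks
that annuli act by Hilbert--Schmidt operators, while the proof there uses theories
for which they are only compact. With the Hilbert--Schmidt condition the statement
is false (proposition \ref{HS}). Second, the morphism spaces of $\AFT_n$ are infinite
products and need not be locally contractible, so we use the thick realization and
claim only a weak equivalence. Third, \cite{Cheung} commutes realization with an
infinite product without proof. This is not valid for arbitrary categories, and we
justify it in lemma \ref{loops}. None of this affects theorem \ref{main}.

The paper is arranged as follows. \S\ref{sec.SEFT} recalls the definitions,
\S\ref{sec.P} introduces $\cV_n$ and $\cP$, and \S\ref{sec.proof} proves theorem
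\ref{main}. Chapter \ref{chap.AFT} treats annular field theories, and the appendix
treats the Hilbert--Schmidt condition.

\head{Acknowledgements.}
Several ingredients are borrowed. Proposition \ref{step1} is Cheung's retraction,
which we reprove as an adjunction. The category $\cP$ combines the category of
embeddings into Hilbert space used in \cite{Cheung,Ivanov1}, following Segal, with
Ivanov's ordered space of polarized subspaces. The map $s$ of \S\ref{sec.proof} is a
version of his polarized index map.~\cite{Ivanov2}
Reading eigenvalues as simplicial coordinates is an idea of Harris \cite{Harris},
also used in \cite{HST,Ivanov1}. Lemma \ref{loops} adapts the telescope proof of
the group completion theorem.~\cite{MS}
What appears to be new is the proof of proposition \ref{step3}, which exhibits
averaging and the index map as homotopy inverses, and the correction to the annular
theorem.

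\titleformat{\section}[block]{\large\sffamily\filcenter\bfseries}
  {CHAPTER \thesection:}{.5em}{}
\titleformat{\subsection}[block]{\large\sffamily\bfseries}{\thesubsection.}{.5em}{}

\section{EUCLIDEAN FIELD THEORIES AND FREDHOLM OPERATORS}

Coefficients in this chapter are real or complex. Hilbert spaces are separable,
direct sums are orthogonal, and spaces of bounded operators have the norm topology.
The equivalence $|\SEFT_n|\simeq\Fred_n$ uses three classical results.
\begin{itemize}
\item[(K)] The group of isometric automorphisms of an infinite dimensional real,
complex or quaternionic Hilbert space is contractible.~\cite{Kuiper}
\item[(D)] A fiber bundle with paracompact base and contractible fiber has a
section.~\cite{Dold}
\item[(S)] Call a simplicial space \emph{good} if its degeneracies are closed
cofibrations. A levelwise homotopy equivalence of good simplicial spaces induces a
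homotopy equivalence of realizations. For a good simplicial space, the map
$\|\cdot\|\to|\cdot|$ from the thick realization to the usual one is a homotopy
equivalence.~\cite[Proposition A.1]{Segal.Gamma}
\end{itemize}

\subsection{Categories $\SEFT_n$ and Spaces $\Fred_n$}\label{sec.SEFT}

{\bf Clifford modules.}
Fix $n\in\Z$. Let $C=Cl_{-n}$ be the algebra with anticommuting generators
$e_1,\dots,e_{|n|}$ of square $\sgn n$. A \emph{module} is a Hilbert space with a
$C$-action in which the $e_j$ are isometries. It is \emph{graded} if it comes with a
self-adjoint involution $\epsilon$ that anticommutes with the $e_j$. Modules of
either kind are determined up to isometric isomorphism by the multiplicities of
finitely many irreducibles. They are \emph{stable} if all these multiplicities are
infinite.

Write $U(A)$ for the group of isometric automorphisms of a module $A$, and $G(V)$
for the group of even isometric automorphisms of a graded module $V$. By Schur's
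lemma these are finite products of orthogonal, unitary and symplectic groups. So
they are compact Lie groups for finite dimensional modules, and by (K) they are
contractible for stable ones.

A module $A$ gives a graded module $hA=A\oplus\epsilon A$. This is the sum of two
copies of $A$, exchanged by $\epsilon$, on which $e_j$ acts as $e_j\oplus-e_j$.
Since $hC$ is the regular representation of the algebra generated by $C$ and
$\epsilon$, the graded module $hA$ is stable whenever $A$ is.
We fix a stable graded module $\cH$.

\head{Field theories.}
A \emph{generator} is an odd, self-adjoint, $C$-linear operator $Q$ with compact
resolvent on a closed graded submodule of $\cH$. Its eigenspaces $V_\lambda$ are
finite dimensional modules, and $\epsilon V_\lambda=V_{-\lambda}$. A field theory of
degree $n$ is specified by its generator: the super interval of length $(z,\theta)$
acts by $(1+\theta Q)e^{-zQ^2}$, extended by zero. The category of
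\cite{Cheung} is defined in terms of generators, as follows.

\begin{defn}\label{def.SEFT}
The objects of $\SEFT_n$ are the generators $Q$ for which $e^{-tQ^2}$ is
Hilbert--Schmidt for all $t>0$. They form a discrete set. A morphism $Q\to Q'$ is a
triple $(\alpha,f,A)$, in which
\begin{itemize}
\item[-] $\alpha:\spec Q\to\spec Q'$ is odd, proper and order preserving;
\item[-] $f:\bigoplus V_\lambda\to\bigoplus V'_\mu$ is an even $C$-linear isometric
embedding with $f(V_\lambda)\subset V'_{\alpha(\lambda)}$;
\item[-] $A=\bigoplus_{\mu\ge0}(A\cap V'_\mu)$ is a submodule with
$\bigoplus V'_\mu=\operatorname{im}f\oplus A\oplus\epsilon A$.
\end{itemize}
Morphisms compose by
$(\alpha',f',A')\circ(\alpha,f,A)=(\alpha'\alpha,f'f,f'(A)\oplus A')$.
They are topologized by letting $\alpha$ be discrete, and giving the product topology
to the remaining data, namely the maps $f|_{V_\lambda}$ and the subspace $A\cap V'_0$.
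\end{defn}

The condition on $e^{-tQ^2}$ plays no role in this chapter, and everything holds
equally without it.

\head{Fredholm operators.}
Call a bounded operator on $\cH$ \emph{admissible} if it is odd, self-adjoint and
$C$-linear. If $C$ is simple, $\Fred_n$ is the space of admissible Fredholm
operators. The algebra $C$ fails to be simple when $n\equiv1\pmod 4$ in the real
case, and when $n$ is odd in the complex case. A scalar multiple $\omega$ of
$e_1\cdots e_{|n|}$ is then a central self-adjoint involution, whose sign
distinguishes the two irreducible ungraded modules. In that case $F\in\Fred_n$ is
also required to make $\omega F$ neither essentially positive nor essentially
negative on $\cH^{\mathrm{even}}$. As $\omega$ is odd and commutes with $\omega F$,
this says that the essential spectrum of $\omega F$ on $\cH$ contains points of both
signs. We record two consequences of the definition.
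\begin{itemize}
\item[(F1)] If $F\in\Fred_n$, $u\in[0,1]$ and $K$ is admissible of finite rank, then
$(1-u)F+u\sgn F+K\in\Fred_n$.
\item[(F2)] Operators $T\in\Fred_n$ with $T^3=T$ correspond to decompositions
\[
\cH=\ker T\oplus A_T\oplus\epsilon A_T,\qquad A_T=\ker(T-1),
\]
in which $\ker T$ is finite dimensional and $A_T$ is a stable module.
\end{itemize}
For (F1), note that $0$ is not an accumulation point of $\spec F$, and that
$\omega\sgn F=\sgn(\omega F)$; we set $\sgn0=0$. For (F2), $A_T$ is infinite
dimensional, hence automatically stable if $C$ is simple. Otherwise $\omega T$ is
equivalent on $(\ker T)^\perp$ to two copies of $\omega|_{A_T}$, so the extra
condition says exactly that $A_T$ is stable.

\begin{thm}\label{main}
For every $n\in\Z$ there is a homotopy equivalence $|\SEFT_n|\simeq\Fred_n$.
Hence $|\SEFT_n|\simeq KO_n$ for real coefficients, and $|\SEFT_n|\simeq K_n$ for
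complex coefficients.
\end{thm}

{\it Remark.}
As in \cite{Cheung}, the second sentence follows from the first by the theorem of
Atiyah and Singer that $\Fred_n$ represents $KO^n$, respectively $K^n$, for $n\le0$
(\cite{AS}; see \cite[III.10]{LM} for the present conventions). For $n>0$, choose
$8k\ge n$. By periodicity of Clifford algebras,
$Cl_{8k-n}\cong C\otimes\operatorname{End}(M)$ for some finite dimensional graded
space $M$. We may take the ordinary tensor product here, as the grading of
$\operatorname{End}(M)$ is inner. Then $F\mapsto F\otimes1$ is a homeomorphism
$\Fred_n(\cH)\cong\Fred_{n-8k}(\cH\otimes M)$.

\subsection{Categories $\cV_n$ and $\cP$}\label{sec.P}

\begin{defn}
$\cV_n=\cV_n(\cH)$ is the full subcategory of $\SEFT_n$ on the generators that vanish
on their domains. Thus its objects are the finite dimensional graded submodules
$V\subset\cH$. A morphism $V\to V'$ is a pair $(f,A)$ with
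$V'=f(V)\oplus A\oplus\epsilon A$.
\end{defn}

For an object $V$, let $P(V)$ be the space of pairs $(i,T)$, where $T\in\Fred_n$
satisfies $T^3=T$ and $i:V\to\cH$ is an even $C$-linear isometry onto $\ker T$. By
(F2), one may think of $(i,A_T)$ as a morphism from $V$ to $\cH$.

\begin{lemma}\label{contractible}
$P(V)$ is contractible.
\end{lemma}

\begin{proof}
The graded module $V^\perp$ is stable, hence isomorphic to $hA$ with $A$ stable. So
$P(V)$ has a point $(i,T)$. If $(i',T')$ is another, there is an isometric
isomorphism $v:A_T\to A_{T'}$, and
$i'i^*\oplus v\oplus\epsilon v\epsilon\in G(\cH)$ carries $(i,T)$ to $(i',T')$. Thus
$G(\cH)$ acts transitively on $P(V)$. The stabilizer of $(i,T)$ is $U(A_T)$.

The orbit map has a local section. To see this, let $p=\frac12(T^2+T)$ and
$p'=\frac12(T'^2+T')$ be the projections onto $A_T$ and $A_{T'}$, and put
\[
g=i'i^*+p'p+\epsilon p'p\epsilon .
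\]
This operator is even and $C$-linear, and $gT=T'g$, $gi=i'$, $g^*i'=i$. It equals $1$
when $(i',T')=(i,T)$, so it is invertible nearby. There $g(g^*g)^{-1/2}\in G(\cH)$
depends continuously on $(i',T')$ and carries $(i,T)$ to it.

Therefore $G(\cH)\to P(V)$ is a fiber bundle with contractible fiber $U(A_T)$ over a
metric space. By (D), $P(V)$ is a retract of the contractible space $G(\cH)$.
\end{proof}

\begin{defn}
$\cP$ is the space $\coprod_VP(V)$, with points written $x=(V,i,T)$, preordered by
\[
x\le x'\iff A_T\supset A_{T'} .
\]
We regard it as a topological category. So $N_p\cP\subset\cP^{p+1}$ is the space of
chains $x_0\le\dots\le x_p$.
\end{defn}

\head{Convex combinations in $|\cP|$.}
The function $\dim x:=\dim V$ is locally constant on $\cP$. If $x$ and $x'$ are
comparable and $\dim x\le\dim x'$, then $x\le x'$. Suppose $x_0,\dots,x_p$ is any list
of pairwise comparable points, and $t\in\Delta^p$. Sort the pairs $(x_j,t_j)$ by
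dimension, keeping the given order in case of a tie. The result is a point of
$N_p\cP\times\Delta^p$, whose image we denote by
\begin{equation}\label{comb}
t_0x_0+\dots+t_px_p\in|\cP| .
\end{equation}
The sorting permutation is locally constant, so (\ref{comb}) is continuous in the list
and in $t$. By the face and degeneracy relations, it does not change if we delete a
term with coefficient $0$, or replace adjacent terms $tx+t'x$ by $(t+t')x$.

\subsection{Proof of $|\SEFT_n|\simeq\Fred_n$}\label{sec.proof}

We show that there are three homotopy equivalences
\[
|\SEFT_n|\longleftarrow|\cV_n|\longleftarrow|\cP|\longrightarrow\Fred_n .
\]

\head{Comparing $\SEFT_n$ and $\cV_n$.}

\begin{prop}\label{step1}
The inclusion $|\cV_n|\to|\SEFT_n|$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Let $(\alpha,f,A)$ be a morphism from an object $V$ of $\cV_n$ to a generator $Q$. As
$\alpha$ is odd, $f(V)\subset\ker Q$. Hence $A$ contains every $V_\lambda$ with
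$\lambda>0$. So the morphism factors uniquely through
\[
\eta_Q=\Big(\mathrm{inc},\mathrm{inc},\bigoplus_{\lambda>0}V_\lambda\Big):
\ker Q\longrightarrow Q .
\]
Thus $Q\mapsto\ker Q$ extends to a right adjoint of the inclusion, with counit $\eta$.
It sends $(\alpha,f,A):Q\to Q'$ to
\[
\Big(f|_{V_0},\ (A\cap V'_0)\oplus
\bigoplus_{\lambda>0,\ \alpha(\lambda)=0}f(V_\lambda)\Big).
\]
The sum is finite because $\alpha$ is proper, so this functor is continuous. It is the
identity on $\cV_n$, and $\eta$ gives a homotopy from the other composite to the
identity of $|\SEFT_n|$.
\end{proof}

\head{Comparing $\cV_n$ and $\cP$.}
If $(V,i,T)\le(V',i',T')$ and $B=A_T\ominus A_{T'}$, then
$\ker T'=\ker T\oplus B\oplus\epsilon B$. So $(i'^*i,\,i'^*B)$ is a morphism $V\to V'$.
This defines a continuous functor $\cP\to\cV_n$.

\begin{prop}\label{step2}
The map $|\cP|\to|\cV_n|$ is a homotopy equivalence.
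\end{prop}

\begin{proof}
A morphism $(f,A):V\to V'$ has exactly one lift with a given target $(V',i',T')$. The
source of the lift has $i=i'f$ and $A_T=i'(A)\oplus A_{T'}$, and it depends
continuously on the data. Hence
\[
N_p\cP\cong\coprod_{V_0,\dots,V_p}
\Hom(V_0,V_1)\times\dots\times\Hom(V_{p-1},V_p)\times P(V_p).
\]
The map to $N_p\cV_n$ forgets the last factor, so it is a homotopy equivalence by
lemma \ref{contractible}. In both nerves, a degeneracy inserts the identity element of
a compact Lie group $\Hom(V_j,V_j)=G(V_j)$. So both are good, and (S) applies.
\end{proof}

\head{Comparing $|\cP|$ and $\Fred_n$.}
The operators $T_j$ of a chain $x_0\le\dots\le x_p$ differ from one another by finite
rank operators. By (F1), there is therefore a continuous map
\[
\pi:|\cP|\to\Fred_n,\qquad \sum t_jx_j\mapsto\sum t_jT_j .
\]
For $a>0$, let $\chi_a(\lambda)$ be $\sgn\lambda$ if $|\lambda|>a$, and $0$ otherwise.

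\begin{lemma}\label{cut}
If $F=\pi(\sum t_jx_j)$ and $0<a<1$, then $\chi_a(F)$ is one of the $T_j$.
\end{lemma}

\begin{proof}
Let $x_0\le\dots\le x_p$, and put $A_j=A_{T_j}$ and $A_{p+1}=0$. The operator $F$ is
odd, vanishes on $\ker T_0$, and equals $t_0+\dots+t_j$ on $A_j\ominus A_{j+1}$. Hence
$\chi_a(F)=T_j$ for the least $j$ with $t_0+\dots+t_j>a$.
\end{proof}

\begin{prop}\label{step3}
The map $\pi$ is a homotopy equivalence.
\end{prop}

\begin{proof}
We first construct the inverse. For each $D\in\Fred_n$, choose $a_D\in(0,1)$ with
$\spec D\cap[-a_D,a_D]\subset\{0\}$. For $F$ in a small open neighborhood $U_D$ of $D$
we have $\pm a_D\notin\spec F$, so $T=\chi_{a_D}(F)$ depends continuously on $F$.
Shrink $U_D$ so that the projection $1-T^2$ stays at distance less than $1$ from the
projection onto $\ker D$. Then $r=(1-T^2)|_{\ker D}$ is an isomorphism of graded modules
from $\ker D$ to $\ker T$. In particular $T-\sgn F$ has finite rank, and $T\in\Fred_n$ by
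(F1). We obtain a continuous map
\[
\sigma_D:U_D\to\cP,\qquad
\sigma_D(F)=\big(\ker D,\ r(r^*r)^{-1/2},\ \chi_{a_D}(F)\big).
\]
For fixed $F$ the points $\sigma_D(F)$ are pairwise comparable, since the spectral
subspaces of $F$ for the intervals $(a_D,\infty)$ are nested.

As $\Fred_n$ is a metric space, it has a locally finite partition of unity
$\{\rho_D\}$ with $\operatorname{supp}\rho_D\subset U_D$. Fix a total order on the
indices $D$, and use (\ref{comb}) to define
\[
s:\Fred_n\to|\cP|,\qquad s(F)=\sum_D\rho_D(F)\,\sigma_D(F).
\]
Near any $F_0$, the sum may be taken over the finitely many $D$ with
$F_0\in\operatorname{supp}\rho_D$, and these $\sigma_D$ are all defined near $F_0$. So
$s$ is continuous.

The operator $\pi s(F)=\sum_D\rho_D(F)\chi_{a_D}(F)$ differs from $\sgn F$ by a finite
rank operator. By (F1), $(1-u)F+u\,\pi s(F)$ is a homotopy in $\Fred_n$ from the identity
to $\pi s$.

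For the other composite, take a chain $x_0\le\dots\le x_p$ and $t\in\Delta^p$, and let
$F=\sum t_jT_j$. By lemma \ref{cut}, each $\sigma_D(F)$ has the same operator as some
$x_j$. So the $x_j$ and the $\sigma_D(F)$ together are pairwise comparable, and
(\ref{comb}) defines a point
\[
\sum_j(1-u)\,t_j\,x_j+\sum_Du\,\rho_D(F)\,\sigma_D(F)\ \in|\cP|,\qquad u\in[0,1].
\]
This is continuous on $N_p\cP\times\Delta^p\times[0,1]$, for the same reason as $s$.
Deleting an $x_j$ with $t_j=0$, or merging two equal neighbors $x_j=x_{j+1}$, changes
neither $F$ nor this point. So the formula descends to $|\cP|\times[0,1]$, where it is
a homotopy from the identity to $s\pi$.
\end{proof}

Propositions \ref{step1}, \ref{step2} and \ref{step3} prove theorem \ref{main}. \qed

\section{ANNULAR FIELD THEORIES AND TATE $K$-THEORY}\label{chap.AFT}

\subsection{Categories $\AFT_n$}

Coefficients are now complex, and $\cH=\bigoplus_{k\in\Z}\cH_k$ with each $\cH_k$ a
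stable graded module. An annular field theory of \cite{Cheung} is specified by
commuting operators $(L,\tilde G)$ with $L-\tilde G^2=k$ on $\cH_k$. Equivalently, it is
specified by the sequence of generators $Q_k=\tilde G|_{\cH_k}$. The annulus of width
$y>0$ acts by
\begin{equation}\label{annulus}
\bigoplus_{k\in\Z}e^{-2\pi y(k+2Q_k^2)} ,
\end{equation}
each summand being extended by zero.

\begin{defn}
The objects of $\AFT_n$ are the sequences $(Q_k)$ of generators for which
(\ref{annulus}) is compact for all $y>0$. They form a discrete set. A morphism is a
sequence of triples $(\alpha_k,f_k,A_k)$ as in definition \ref{def.SEFT}. The sequence
$(\alpha_k)$ is discrete, and the remaining data have the product topology.
$\AFT_n^{\HS}$ is the full subcategory on which (\ref{annulus}) is Hilbert--Schmidt for
all $y>0$.
\end{defn}

The spectrum $\KT$ is $K[[q]][q^{-1}]$. Its $n$-th space is the restricted product
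$\prod'_kK_n=\colim_m\prod_{k\ge-m}K_n$.

\begin{thm}\label{tate}
For every $n\in\Z$, the classifying space $\|\AFT_n\|$ is weakly homotopy equivalent
to $(\KT)_n$.
\end{thm}

\subsection{Proof of $\|\AFT_n\|\simeq(\KT)_n$}

{\bf Infinite products of the categories $\cV_n$.}
Let $\Gamma\subset\N^{\Z}$ be an additive submonoid, directed by the coordinatewise
order. Let $\cW_\Gamma$ be the full subcategory of $\prod_k\cV_n(\cH_k)$ on the
sequences $\bV=(V_k)$ with $(\dim V_k)\in\Gamma$. Its set of objects is discrete, and
its morphism spaces have the product topology. A single factor $\cV_n(\cH_k)$ is an
example.

Fix an object $\bW$. For each $k$, choose nested submodules
$W_k^N\cong W_k\oplus h(C^N)$ of $\cH_k$, with the evident morphisms
$W_k=W_k^0\to W_k^1\to\cdots$. For $\bN\in\Gamma$, the sequence $\bW^{\bN}=(W_k^{N_k})$
is an object of $\cW_\Gamma$.

\begin{lemma}\label{loops}
(a) An object $\bV$ lies in the component of $\bW$ in $\|\cW_\Gamma\|$ if and only if
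there is a morphism $\bV\to\bW^{\bN}$ for some $\bN\in\Gamma$.

(b) For $j\ge0$ there are bijections, compatible with projection to each factor,
\[
\pi_{j+1}(\|\cW_\Gamma\|,\bW)\cong
\colim_{\bN\in\Gamma}\prod_k\pi_j\Hom(W_k,W_k^{N_k}).
\]
\end{lemma}

\begin{proof}
Replace all morphism spaces by their singular complexes; this does not change the weak
homotopy type of the thick realization. We use Quillen's lemma in the following form.
If a simplicial presheaf $X$ on a simplicial category takes every morphism to a weak
equivalence, then $X(c)$ is weakly equivalent, by the natural map, to the homotopy fiber
at $c$ of the projection from $\hocolim X$ to the classifying space.
(See \cite[Proposition 1.6]{Segal.Gamma}, and \cite[\S2]{ERW} for both facts.) Take
\[
X(\bV)=\colim_{\bN\in\Gamma}\Hom(\bV,\bW^{\bN}).
\]
A representable presheaf has contractible homotopy colimit. So does $X$, being a
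directed colimit of such. It therefore suffices to show that $X$ takes morphisms to weak
equivalences. For then $X$ is nonempty throughout the component of $\bW$, which gives (a),
and $\pi_{j+1}(\|\cW_\Gamma\|,\bW)\cong\pi_jX(\bW)$, which is (b).

Give a morphism $(g,B_k):V_k\to W_k^{N}$ the \emph{label} $\beta_k=[B_k]-N[C]$, in the
Grothendieck group of finite dimensional modules. The label is locally constant, is
unchanged on passing to $W_k^{N+1}$, and satisfies
\begin{equation}\label{label}
[V_k]+h\beta_k=[W_k].
\end{equation}
Conversely, if $\beta_k$ satisfies (\ref{label}) and $\beta_k+N[C]$ is the class of a
module $B_k$, the morphisms with label $\beta_k$ form a single orbit $G(W_k^N)/U(B_k)$.
So $X(\bV)$ is a disjoint union of pieces
\begin{equation}\label{piece}
\colim_{\bN}\prod_kG(W_k^{N_k})/U(B_k).
\end{equation}
There is one piece for each solution $(\beta_k)$ of (\ref{label}) such that, for some
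$\bN\in\Gamma$, every $\beta_k+N_k[C]$ is the class of a module.

Composition with $(f_k,A_k):\bV\to\bV'$ adds $[A_k]$ to the $k$-th label. This is a
bijection from the pieces of $X(\bV')$ to those of $X(\bV)$, because $A_k$ embeds in
$C^{\dim V'_k}$ and $(\dim V'_k)\in\Gamma$. On a piece, at stage $\bN$, the map is a
product of fiber bundles with fibers $U(A_k\oplus B_k)/U(B_k)$. Such a fiber is a product
of complex Stiefel manifolds, and is $d$-connected if $A_k=0$ or $B_k$ contains $C^d$.
Given $d$, this holds for all $k$ at once as soon as each $N_k$ has been increased by
$d\dim V'_k$. So the map of colimits is a weak equivalence.
\end{proof}

\begin{proof}[Proof of theorem \ref{tate}]
Let $\Gamma$ consist of the sequences that vanish for $k\ll0$. On
$\bigoplus_k\ker Q_k$ the operator (\ref{annulus}) is $\bigoplus_ke^{-2\pi yk}$. This is
compact exactly when $(\dim\ker Q_k)\in\Gamma$. So $\cW_\Gamma$ is a full subcategory of
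$\AFT_n$, and contains the sequence of kernels of every object. The proof of proposition
\ref{step1}, applied for each $k$, gives $\|\AFT_n\|\simeq\|\cW_\Gamma\|$.

The projections define a map
\begin{equation}\label{compare}
\|\cW_\Gamma\|\longrightarrow{\prod_k}'\,|\cV_n(\cH_k)| ,
\end{equation}
where each factor is based at the zero module. By propositions \ref{step2} and
\ref{step3}, the target is a model for $(\KT)_n$.

The map is clearly onto on $\pi_0$. Suppose $V_k$ and $W_k$ lie in the same component for
every $k$. Lemma \ref{loops}(a), for a single factor, gives morphisms $V_k\to W_k^{N_k}$,
and we may take $N_k=0$ when $V_k=W_k=0$. Then $\bV\to\bW^{\bN}\leftarrow\bW$ in
$\cW_\Gamma$. So (\ref{compare}) is bijective on $\pi_0$.

By lemma \ref{loops}(b) and (S), the map on $\pi_{j+1}$ at $\bW$ is
\[
\colim_{\bN\in\Gamma}\prod_k\pi_j\Hom(W_k,W_k^{N_k})\longrightarrow
{\prod_k}'\colim_N\pi_j\Hom(W_k,W_k^N),
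\]
where the right side consists of the sequences that are trivial for $k\ll0$. This is
bijective, since the $N_k$ can be chosen independently and $\Hom(0,0)$ is a point.
\end{proof}

\appendix
\titleformat{\section}[block]{\large\sffamily\filcenter\bfseries}{Appendix:}{.5em}{}
\section{The Hilbert--Schmidt Condition}
\setcounter{equation}{0}
\renewcommand{\theequation}{\thesection.\arabic{equation}}

Let $R\subset\Z[[q]][q^{-1}]$ be the additive group of series that converge for
$0<|q|<1$. If (\ref{annulus}) is Hilbert--Schmidt for all $y>0$, then
$\sum_k(\dim\ker Q_k)q^k\in R$. So in degree $0$ no such theory has index
$\sum_{k\ge0}2^kq^k$, and the comparison map of \cite{Cheung} misses components of
$(\KT)_0$. In odd degrees there is no equivalence at all.

\begin{prop}\label{HS}
Let $n$ be odd. The fundamental group of $\|\AFT_n^{\HS}\|$ at the zero theory is $R$.
It is not isomorphic to $\pi_1(\KT)_n=\Z[[q]][q^{-1}]$.
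\end{prop}

\begin{proof}
As in the proof of theorem \ref{tate}, $\|\AFT_n^{\HS}\|\simeq\|\cW_\Gamma\|$, where now
$\Gamma=\{\bN:\sum N_kq^k\in R\}$. Consider the proof of lemma \ref{loops} with $\bW=0$.
Since $\hocolim X$ is contractible, the fundamental group acts simply transitively on
$\pi_0X(0)$. The pieces (\ref{piece}) are connected, because unitary groups are. So
$\pi_0X(0)$ is the set of labels. As $n$ is odd, there are two irreducible modules $S_\pm$,
and $hS_+\cong hS_-$. The labels are therefore the sequences $\beta_k=b_k([S_+]-[S_-])$
with $\sum b_kq^k\in R$. Morphisms act on labels by translations, hence so do loops. This
identifies the fundamental group with $R$.

It remains to show that no homomorphism $\phi:\Z^{\N}\to R$ is injective. This is a
standard argument from the theory of slender groups. By Specker's theorem, every
homomorphism $\Z^{\N}\to\Z$ depends on finitely many coordinates only.~\cite{Specker}
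So the coefficients $\phi_k$ of $\phi$ are continuous, and the sets
\[
\{x\in\Z^{\N}:|\phi_k(x)|\le m2^{|k|}\text{ for all }k\},\qquad m\in\N,
\]
are closed. They cover $\Z^{\N}$, so by Baire's theorem one of them has an interior point
$x$. It then contains $x+\Z\delta$ for some standard basis vector $\delta$. Each $\phi_k$
is bounded on this progression, so $\phi(\delta)=0$.
\end{proof}

\end{document}
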